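\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Hilbert-Kunz Functions of Cubic Curves\\ by Counting Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Buchweitz-Chen, Monsky and
Pardue for the Hilbert-Kunz functions of irreducible plane cubics.

For an elliptic curve in odd characteristic, the formula comes down to
one inequality: a section of a line bundle of degree $12m+3q$ that has
$9q$ zeros and is not identically zero forces $m\geq q/2$. Singular
cubics and characteristic two each take one further direct calculation.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, let $f\in S=k[x,y,z]$ be a
cubic form, and let $R=S/(f)$ be the coordinate ring of the curve
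$C\subset\mathbb{P}^2_k$ that it defines. The Hilbert-Kunz function of
$C$ assigns to a power $q$ of $p$ the number
\[ HK_R(q)=\dim_k R/(x^q,y^q,z^q)\;. \]
Such functions go back to E.~Kunz \cite{Ku} and P.~Monsky \cite{Mo1}.
Neither an extension of $k$ nor a linear change of coordinates affects
them, and $HK_R(1)=1$. So we take $k$ algebraically closed and $q>1$.

Our aim is a simple proof of the following list, which is Theorem~1 in
the paper \cite{BC} of R.-O.~Buchweitz and Q.~Chen.

\begin{theorem}\label{th:list}
Let $C$ be an irreducible plane cubic.
\begin{description}
\item[(1) (Pardue \cite{Pa}; Thm.~\ref{th:sing} below)]
If $C$ has a cusp, then
\[ HK_R(q)=\begin{cases}
 \frac73q^2-\frac43 & \text{for } p\neq3\;,\\[2pt]
 \frac73q^2 & \text{for } p=3\;,
\end{cases} \]
except that $HK_R(3)=19$ if $p=3$ and $C$ is not projectively
equivalent to $x^2z=y^3$.
\item[(2) (Buchweitz-Chen \cite{BC}; Thm.~\ref{th:sing} below)]
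If $C$ has a node, then
\[ HK_R(q)=\begin{cases}
 \frac73q^2-\frac13q-1 & \text{for } q\not\equiv2\bmod3\;,\\[2pt]
 \frac73q^2-\frac13q-\frac53 & \text{for } q\equiv2\bmod3\;.
\end{cases} \]
\item[(3) (Buchweitz-Chen \cite{BC}; Thm.~\ref{th:odd} below)]
If $C$ is smooth and $p$ is odd, then
\[ HK_R(q)=\tfrac94q^2-\tfrac54\;. \]
\item[(4) (Monsky \cite{Mo2}; Thm.~\ref{th:two} below)]
If $C$ is smooth, $p=2$ and $q\geq4$, then
\[ HK_R(q)=\begin{cases}
 \frac94q^2 & \text{for } j(C)=0\;,\\[2pt]
 \frac94q^2-1 & \text{for } j(C)\neq0\;.
\end{cases} \]
At $q=2$ the values are $8$ and $7$ respectively.
\end{description}
\end{theorem}

The exceptional values at $q=3$ in (1) and at $q=2$ in (4) are not
recorded in the statement in \cite{BC}. They come out of the proof.
Monsky \cite{Mo3} credits (2) to Pardue.

The heart of the theorem is (3). Buchweitz and Chen prove it by means
of Geronimus' formula for Hankel determinants of Legendre polynomials.
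N.~Fakhruddin and V.~Trivedi \cite{FT} extended the result to elliptic
curves of any degree, and the shortest earlier proof we know is that of
H.~Brenner and G.~Hein \cite{BH}. It derives the stability of the
syzygy bundle of $x,y,z$ from Atiyah's theory of vector bundles on
elliptic curves, invokes the theorem that Frobenius preserves
semistability on such curves, and ends with Riemann-Roch and Serre
duality. Monsky \cite{Mo3} treats (2) with torsion-free sheaves.

The proof of (3) given here needs one fact about elliptic curves, that
multiplication by $n$ has degree $n^2$. It uses no normal form, no
bundle of higher rank, no cohomology and no induction on $q$. It
consists of the dimension count in section~2 and the count of zeros in
section~4.1. Sections~3 and~5 supply the rest of the list. The separate
theorem of \cite{BC} on Cayley's cubic surface is not considered.

Some ingredients are borrowed, though proved anew here. The duality in
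section~2 and the use of the parametrization in section~3 come from
\cite{BC}, and the splitting in section~5 is that of R.~Fedder's
criterion \cite{Fe}. Remark~\ref{rem:credit} describes the antecedents
of the count of zeros.

\section{Hilbert-Kunz Functions and Syzygies of Low Degree}

Consider the graded artinian rings
\[ \Theta=S/(x^q,y^q,z^q)\;,\qquad \theta=\Theta/f\Theta\;, \]
so that $HK_R(q)=\dim\theta$. Put $r_i=\dim R_i$. Then $r_i=0$ for
$i<0$, $r_0=1$, and $r_i=3i$ for $i>0$. A \emph{syzygy of degree} $m$
is a triple $(u,v,w)$ of elements of $R_m$ with
\[ ux^q+vy^q+wz^q=0\quad\text{in } R\;. \]
If $\sigma_m$ denotes the dimension of the space of these triples, then
\begin{equation}\label{eq:low}
 \dim\theta_{q+m}=r_{q+m}-3r_m+\sigma_m
 \qquad\text{for all } m\in\mathbb{Z}\;.
\end{equation}
The same numbers describe $\theta$ from the top down.

\begin{lemma}\label{lem:dual}
For every integer $m<q$ one has $\dim\theta_{2q-m}=\sigma_m$.
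\end{lemma}

\begin{proof}
The monomial bases show that multiplication
$\Theta_i\times\Theta_{3q-3-i}\to\Theta_{3q-3}\cong k$ is a perfect
pairing. Under it, the map $f:\Theta_{2q-m-3}\to\Theta_{2q-m}$ has
transpose $f:\Theta_{q+m-3}\to\Theta_{q+m}$. The cokernel of the first
is dual to the kernel of the second, so
\[ \dim\theta_{2q-m}=\dim\theta_{q+m}
   -(\dim\Theta_{q+m}-\dim\Theta_{q+m-3})\;. \]
For $i<2q$ we have $\dim\Theta_i=\dim S_i-3\dim S_{i-q}$. Hence the
bracket equals $r_{q+m}-3r_m$, and \eqref{eq:low} gives the claim.
\end{proof}

\begin{theorem}\label{th:count}
For every integer $b\geq0$,
\[ HK_R(q)=\tfrac94q^2-\tfrac54-\tfrac34(q-2b-1)^2
   +\sum_{m\leq b}\sigma_m+\sum_{m<q-b}\sigma_m\;. \]
\end{theorem}

\begin{proof}
Use \eqref{eq:low} in the degrees up to $q+b$ and
Lemma~\ref{lem:dual} in the higher ones, and note that
\begin{align*}
 \sum_{m\leq b}(r_{q+m}-3r_m)
  &=\tfrac32(q+b)(q+b+1)-\tfrac92b(b+1)-2\\
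  &=\tfrac94q^2-\tfrac54-\tfrac34(q-2b-1)^2\;.\qedhere
\end{align*}
\end{proof}

\section{Nodal and Cuspidal Cubics}

Let $C$ be irreducible and singular at $[0,0,1]$. Then
$f=zQ(x,y)-c(x,y)$ with coprime forms $Q$ and $c$ of degrees $2$ and
$3$. We may take $Q=xy$ or $Q=x^2$. Adding a linear form in $x,y$ to
$z$ changes $c$ by an arbitrary multiple of $Q$, so after scaling
\[ (Q,c)=(xy,\;x^3+y^3)\quad\text{or}\quad
   (Q,c)=(x^2,\;y^3+\lambda xy^2)\;,\quad\lambda\in k\;, \]
according as the singularity is a node or a cusp. Set $\epsilon=1$ for
a node and $\epsilon=0$ for a cusp.

\begin{lemma}\label{lem:sing}
One has $\sigma_m=0$ for $3m<q$, and $\sigma_m=3m-q-\epsilon$ for
$q<3m<2q$. For $3m=q$, one has $\sigma_m=1$ if $C$ is cuspidal and
$m\lambda=0$ in $k$, and $\sigma_m=0$ otherwise.
\end{lemma}

\begin{proof}
The parametrization $(x,y,z)=(sQ(s,t),\,tQ(s,t),\,c(s,t))$ embeds $R$
in $k[s,t]$. For $m\geq1$ it maps $R_m$ into
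$kc^m+Q\,k[s,t]_{3m-2}$, hence onto it, as both spaces have dimension
$3m$. Thus $\sum a_is^it^{3m-i}$ lies in $R_m$ if and only if
\[ a_0=a_{3m}\quad\text{(node)}\;,\qquad
   a_1=m\lambda a_0\quad\text{(cusp)}\;. \]
A syzygy satisfies $Q^q(us^q+vt^q)=-wc^q$, so $Q^q$ divides $w$. When
$3m<2q$ this forces $w=0$ and $(u,v)=(ht^q,-hs^q)$ for a form $h$ of
degree $3m-q$. We have to count the $h$ for which $ht^q$ and $hs^q$
lie in $R_m$.

If $3m<q$ then $h=0$. Otherwise write $h=\sum h_is^it^{3m-q-i}$. For a
node the conditions are $h_0=h_{3m-q}=0$. For a cusp, $hs^q$ always
lies in $R_m$ because $q\geq2$, and the only condition is
$h_1=m\lambda h_0$, where $h_1=0$ if $3m=q$. The lemma follows.
\end{proof}

\begin{theorem}\label{th:sing}
Statements {\rm(1)} and {\rm(2)} of Theorem~\ref{th:list} hold.
\end{theorem}

\begin{proof}
Take $b=\lfloor q/3\rfloor$ in Theorem~\ref{th:count}. The integers $m$
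with $b<m<q-b$ are those with $q<3m<2q$. They lie symmetrically about
$q/2$, and their number is $N=q-2b-1=(q+\delta)/3$, where
$\delta=-3,-1,1$ for $q\equiv0,1,2\bmod3$. By Lemma~\ref{lem:sing},
\begin{align*}
 HK_R(q)&=\tfrac94q^2-\tfrac54-\tfrac34N^2
          +N(\tfrac12q-\epsilon)+2\sigma_b\\
 &=\tfrac73q^2-\tfrac1{12}(15+\delta^2)
          -\tfrac13\epsilon(q+\delta)+2\sigma_b\;.
\end{align*}
Here $\sigma_b=1$ if $C$ is cuspidal, $p=3$, and either $q\geq9$ or
$\lambda=0$. In all other cases $\sigma_b=0$. Inserting the values of
$\delta$ gives the formulas. In particular a cuspidal cubic in
characteristic $3$ has $HK_R(3)=21$ if $\lambda=0$, and $HK_R(3)=19$
if $\lambda\neq0$, so that it is then not equivalent to $x^2z=y^3$.
\end{proof}

\section{Smooth Cubics in Odd Characteristic}

We come to the main case. As in \cite[Theorem~4]{BC}, we also obtain
the socle degree $a(q)=\max\{i:\theta_i\neq0\}$.

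\begin{theorem}\label{th:odd}
If $C$ is smooth and $p$ is odd, then
\[ a(q)=\tfrac32q-\tfrac12\qquad\text{and}\qquad
   HK_R(q)=\tfrac94q^2-\tfrac54\;. \]
\end{theorem}

Section 4.1 excludes syzygies of degree less than $q/2$, and section
4.2 reads off the theorem.

\subsection{Nine Fixed Points}

Recall that a smooth cubic, with any of its points as origin, is a
commutative algebraic group, on which multiplication by $n\neq0$ is a
morphism $[n]$ of degree $n^2$ in every characteristic
\cite[III.3 and III.6.2]{Si}.

\begin{theorem}\label{th:key}
If $C$ is smooth and $p$ is any prime, then $\sigma_m=0$ for $m<q/2$.
\end{theorem}

\begin{proof}
Let $(u,v,w)$ be a nonzero syzygy of degree $m$, and let $A\in C$ be a
point where $u,v,w$ do not all vanish. Then
$u(A)x^q+v(A)y^q+w(A)z^q$ is the $q$-th power of a nonzero linear form.
Choose as origin of $C$ a point $O$ where this form does not vanish,
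and consider the morphism of degree $4$
\[ \varphi:C\to C\;,\qquad \varphi(P)=A-2P\;. \]
The expression
\[ g=(\varphi^*u)\,x^q+(\varphi^*v)\,y^q+(\varphi^*w)\,z^q \]
is a section of the line bundle
$\varphi^*\mathcal{O}_C(m)\otimes\mathcal{O}_C(q)$, which has degree
$12m+3q$. It does not vanish at $O$, because $\varphi(O)=A$.

The equation $\varphi(P)=P$ is the equation $3P=A$. So $\varphi$
agrees with the identity on the subscheme $D=[3]^{-1}(A)$, a divisor
of degree $9$. (For $p\neq3$ it consists of nine distinct points.) Let
$P$ occur in $D$ with multiplicity $e$. We may assume $z(P)\neq0$ and
work in the chart $z=1$. Since $\varphi(P)=P$, the functions
$x,y,u,v,w$ and their pullbacks are all regular at $P$. Subtracting
$\varphi^*(ux^q+vy^q+w)=0$ from $g$ gives
\[ g=(\varphi^*u)\,(x-\varphi^*x)^q+(\varphi^*v)\,(y-\varphi^*y)^q\;. \]
Both differences vanish on $D$ near $P$, so $g$ vanishes at $P$ to
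order at least $qe$. Summing over $D$, we get
\[ 12m+3q\geq9q\;, \]
that is, $m\geq q/2$.
\end{proof}

\begin{remark}\label{rem:credit}
A syzygy defines a divisor
$u(P')x(P)^q+v(P')y(P)^q+w(P')z(P)^q=0$ on $C\times C$ that contains
the diagonal $q$ times, and the proof intersects it with the graph of
$\varphi$. The link between syzygies and the diagonal is standard.
Brenner and Hein \cite[\S2]{BH} intersect such a divisor with the graph
of an involution, to decide whether a map is an embedding. M.~Fulger
and T.~Murayama \cite{FM} deduce nefness of classes on a self-product
from semistability of syzygy bundles, the direction opposite to ours.
Our inequality is an instance of the description of the nef cone of
$C\times C$ in \cite[Lemma~1.5.4]{La}. Pulling back by $[n]$ is also a
familiar device on abelian varieties, see \cite{JP}. We have not seen
this argument used for Hilbert-Kunz functions.
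\end{remark}

\subsection{The Socle Degree and the Length}

\begin{proof}[Proof of Theorem \ref{th:odd}]
Take $b=(q-1)/2$ in Theorem~\ref{th:count}. The square is zero, and
both sums vanish by Theorem~\ref{th:key}. This gives $HK_R(q)$.
Lemma~\ref{lem:dual} shows that $\theta_i=0$ for $i\geq2q-b=q+b+1$,
while $\dim\theta_{q+b}=3(q+b)-9b=3$ by \eqref{eq:low}. So $a(q)=q+b$.
\end{proof}

\section{Smooth Cubics in Characteristic Two}

Let $C$ be smooth and $p=2$. Theorem~\ref{th:count} with $b=q/2-1$ and
Theorem~\ref{th:key} give
\[ HK_R(q)=\tfrac94q^2-2+\sigma_{q/2}\;, \]
so a single number remains to be found. Over an algebraically closed
field of characteristic other than $3$, every smooth cubic can be put
in Hesse form \cite[\S2]{AD},
\[ f=x^3+y^3+z^3+\lambda xyz\;. \]
Here $j(C)=0$ if and only if $\lambda=0$. Indeed, substituting
$x=y+\lambda z+1$ gives the affine equation
$y^2+\lambda zy+y=(1+\lambda^3)z^3+\lambda^2z^2+\lambda z+1$, which is
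in Weierstra\ss\ form once $z$ is rescaled, and $j=a_1^{12}/\Delta$ in
characteristic two \cite[III.1]{Si}.

\begin{theorem}\label{th:two}
For $q\geq4$ one has $\sigma_{q/2}=2$ if $\lambda=0$, and
$\sigma_{q/2}=1$ if $\lambda\neq0$. Statement {\rm(4)} of
Theorem~\ref{th:list} holds.
\end{theorem}

\begin{proof}
For $q=2$ the ring $\Theta$ has dimension $8$ and $f=\lambda xyz$ lies
in its socle, which gives the two values of $HK_R(2)$. Now let
$q=4\ell$. The partial derivatives
\[ X=x^2+\lambda yz\;,\quad Y=y^2+\lambda xz\;,\quad Z=z^2+\lambda xy \]
have no common zero on $C$, and they satisfy
\[ xX+yY+zZ=f\;,\qquad x^4X+y^4Y+z^4Z=(x^3+y^3+z^3)f\;. \]
So $\xi=(X^\ell,Y^\ell,Z^\ell)$ is a nowhere vanishing syzygy of degree
$q/2$. Let $\eta$ be any syzygy of that degree. At each point of $C$
both are orthogonal to the nonzero vector $(x^q,y^q,z^q)$, so their
cross product is
\[ \xi\times\eta=\mu\cdot(x^q,y^q,z^q)\;, \]
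where $\mu$ is a regular function on $C$, hence a constant. If $\mu=0$,
then $\eta$ is likewise a constant multiple of $\xi$. As $\mu$ is
linear in $\eta$, we find that $\sigma_{q/2}$ is $1$ or $2$, and that
$\sigma_{q/2}=2$ implies
\begin{equation}\label{eq:member}
 z^{4\ell}\in(X^\ell,Y^\ell,f)\subset S\;.
\end{equation}

\emph{Case 1: $\lambda=0$.} The identity
$yz\,x^4+xz\,y^4+xy\,z^4=xyz\,f$ provides the syzygy
$((yz)^\ell,(xz)^\ell,(xy)^\ell)$, which is not a multiple of $\xi$.
Hence $\sigma_{q/2}=2$.

\emph{Case 2: $\lambda\neq0$.} We show that \eqref{eq:member} fails.
Each $g\in S$ is uniquely a sum $\sum g_M^2M$ over the eight squarefree
monomials $M$. Put $T(g)=g_{xyz}$. Then $T$ is additive,
$T(h^2g)=hT(g)$, and $T(f)=\sqrt\lambda\neq0$. If $\ell>1$, multiplying
\eqref{eq:member} by $f$ and applying $T$ therefore gives
\eqref{eq:member} with $\ell/2$ in place of $\ell$. So it suffices to
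see that $z^4\notin(X,Y,f)=(X,Y,zZ)$.

Define a linear form on $S_4$ by
\[ xyz^2\mapsto1\;,\qquad z^4,\;x^3z,\;y^3z\mapsto\lambda\;,\qquad
   x^2y^2\mapsto\lambda^2\;, \]
and by zero on the other monomials. Among the monomial multiples of
$X$, $Y$ and $zZ$, only $xzX$, $y^2X$, $yzY$, $x^2Y$ and $z^2Z$ involve
these five monomials, and the form vanishes on each of them. It does
not vanish on $z^4$. Hence $\sigma_{q/2}=1$.
\end{proof}

\end{document}
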